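\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\cin}{C^\infty}
\newcommand{\sxy}{S''_{xy}}
\newcommand{\D}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Oscillatory integral operators]{A short proof of the sharp $L^2$ bound
for oscillatory integral operators with $\cin$ phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oscillatory integral operators, Newton polygon, van der Corput's lemma}
\maketitle

\section{Introduction}

Let $S(x,y)$ be a real $\cin$ function, and let $\chi(x,y)$ be a $\cin$
cut-off whose support lies close to the origin of $\rr^2$. We study how fast
the $L^2(\rr)$ norm of the operator
\begin{equation}\label{operator}
Tf(x)=\int_{-\infty}^{\infty}e^{i\lambda S(x,y)}\chi(x,y)f(y)\,dy
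\end{equation}
tends to zero as $\lambda\to\infty$.

When $\sxy$ has no zeros on $\supp\chi$, H\"ormander's theorem \cite{Hor}
gives $\|T\|\le C\lambda^{-1/2}$. In general the answer is read off from the
Taylor series of $\sxy$. Call $(p,q)$ an \emph{exponent} of a smooth function
$H$ if $\D_x^p\D_y^qH(0,0)\ne0$, and call $H$ \emph{flat} if it has no
exponents. The \emph{Newton polygon} $\Gamma(H)$ is the convex hull of the
union of the quadrants $[p,\infty)\times[q,\infty)$ over all exponents of $H$.
We suppose throughout that $\sxy$ is not flat. The diagonal then meets the
boundary of $\Gamma(\sxy)$ at a single point $(t,t)$, and the \emph{Newton
decay rate} of $S$ is
\[
\delta=\frac1{1+t}.
\]

For real-analytic $S$, Phong and Stein \cite{PS} obtained
$\|T\|\le C\lambda^{-\delta/2}$. They also showed that the exponent cannot be
improved if $\chi(0,0)\ne0$. For $\cin$ phases, the work of Seeger
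\cite{See1}, \cite{See2} yields this bound up to a factor
$\lambda^\varepsilon$. Rychkov \cite[Theorem 1.1]{R} removed that factor,
except when $\sxy$ is \emph{completely degenerate}. This means that its Taylor
series is $U(x,y)(y-f(x))^N$, with $N\ge2$, $U(0,0)\ne0$, $f(0)=0$ and
$f'(0)\ne0$. For such phases $\delta=2/(N+2)$, and he proved
\begin{equation}\label{log}
\|T\|\le C\lambda^{-\frac1{N+2}}(\log\lambda)^{\frac{2N}{N+2}}.
\end{equation}
The logarithm was removed for $N=2$ in \cite{Rthesis}, and for all $N$ by
Greenblatt \cite{G}.

These proofs of the sharp bound rest on a description of the zero set of
$\sxy$, by Puiseux series in \cite{PS}, \cite{R}, \cite{Rthesis}, and by a
resolution of singularities combined with a stopping time in \cite{G}. The
operator is cut into infinitely many pieces adapted to that set, and the pieces
must then be summed without loss. Our purpose is to show that none of this is
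necessary. We give an elementary proof of the result in its final form.

\begin{Th}\label{main}
Suppose that $\sxy$ is not flat. Then the origin has a neighborhood $V$,
depending only on $S$, such that for $\supp\chi\subset V$ and all $\lambda>0$
\[
\|T\|\le C\lambda^{-\delta/2},
\]
with $C$ independent of $\lambda$.
\end{Th}

This contains both parts of Rychkov's theorem, since the logarithmic factor in
\eqref{log} is bounded below for $\lambda\ge2$. Besides H\"ormander's theorem
for the case $t=0$, we quote only the one-dimensional van der Corput lemma and
the Schur test.

The argument runs as follows. Put $F=\sxy$. In the main case, $(t,t)$ lies
inside a compact edge of $\Gamma(F)$, with upper endpoint $(a,b)$ and lower
endpoint $(A,B)$, so that $a<b$ and $A>B$. The edge determines a curve
$y=x^\gamma$, and by symmetry it is enough to work in the sector under this
curve. There $|\D_y^bF|\ge cx^a$. We cut the sector into $2^A$ cells according
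to the \emph{signs} of $\D_x^i\D_y^BF$, $0\le i<A$ (Section 2). The
decomposition does not depend on $\lambda$, and no other is needed.

On each cell we estimate the kernel $K(x,x')$ of $TT^*$ by van der Corput's
lemma, once for each endpoint of the edge (Sections 3 and 5). With $h=|x-x'|$,
the result is
\begin{equation}\label{two}
|K(x,x')|\le C\min\Bigl\{(\lambda h^{a+1})^{-\frac1{b+1}},\
(\lambda h^{A+1})^{-\frac1{B+1}}\Bigr\}.
\end{equation}
The first expression is integrable at $h=0$ because $a<b$, and the second is
integrable at $h=\infty$ because $A>B$. The integral of their minimum is a
constant times $\lambda^{-\delta}$, so the Schur test finishes the proof.
Completely degenerate phases need no separate treatment: for them
$(a,b)=(0,N)$ and $(A,B)=(N,0)$. If $(t,t)$ is a vertex or lies on an infinite
edge, one application of van der Corput's lemma suffices and there are no cells
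(Section 4).

The ingredients have the following sources. The $TT^*$ argument with a
higher-order van der Corput lemma is used by Carbery, Christ and Wright
\cite{CCW}. It is also used by Rychkov \cite[Section 4]{R} in thin regions
along the axes, and our Lemma \ref{first} is his kernel estimate, applied on
the whole sector. Splitting along curves $y=x^\gamma$ is customary in work with
Newton polygons. Seeger \cite{See1} and Rychkov \cite[Section 6]{R} localize
the dyadic sizes of successive derivatives of $F$, whereas we retain only
signs. That such sign conditions define intervals is Thom's lemma from real
algebraic geometry \cite[Section 2.5]{BCR}. Domains with interval sections, and
sign conditions on auxiliary derivatives, appear in the uniform estimates of
\cite{CCW}, of Carbery and Wright \cite{CW}, and, for polynomial phases, of
Phong, Stein and Sturm \cite{PSS}. What we believe to be new is that for an
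arbitrary smooth phase finitely many cells give both bounds in \eqref{two}, and
that these two bounds already imply the sharp estimate.

\section{Sign decomposition of $\cin$ functions}

Fix $\gamma>0$, and for $0<r<1$ put
\[
Q=(0,r)^2,\qquad \Omega=\{(x,y)\in Q: y<x^\gamma\}.
\]
The vertical and horizontal sections of a set $E$ are denoted by
$E_x=\{y:(x,y)\in E\}$ and $E^y=\{x:(x,y)\in E\}$. We count the empty set as an
interval, so all sections of $\Omega$ are intervals.

The cells mentioned in the introduction are supplied by the next statement.

\begin{Prop}\label{cells}
Let $G$ be a real $\cin$ function with $\D_x^AG(0,0)\ne0$ for some $A\ge1$.
There are constants $M,c>0$ such that, for all small $r$, the sector $\Omega$
is up to a null set the disjoint union of $2^A$ open sets $E$ with these
properties:\\
\textup{(1)} each section $E_x$ is a union of at most $M$ intervals;\\
\textup{(2)} if $(x',y)$ and $(x,y)$ belong to $E$ and $x'<x$, then
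\[
\biggl|\int_{x'}^xG(s,y)\,ds\biggr|\ge c\,(x-x')^{A+1}.
\]
\end{Prop}

For the proof we need a consequence of Taylor's formula. Let $H$ be smooth and
not flat. Among the exponents $(p,q)$ of $H$ that minimize $p+\gamma q$, take
the one with the largest $q$, and call it the \emph{leading exponent} of $H$.

\begin{Lem}\label{leading}
Let $H$ be a real $\cin$ function with leading exponent $(p,q)$. There is $c>0$
such that, for all small $r$,
\[
|\D_y^qH(x,y)|\ge c\,x^p\quad\text{on }\Omega.
\]
In particular, $H(x,\cdot)$ has at most $q$ zeros in each section $\Omega_x$.
\end{Lem}

\begin{proof}
The Taylor series of $\D_y^qH$ contains a term $c_0x^p$ with $c_0\ne0$. If it
contains another monomial $x^iy^j$, then $(i,j+q)$ is an exponent of $H$, and
the choice of $(p,q)$ forces $i+\gamma j>p$. On $\Omega$ such a monomial is at
most $x^{i+\gamma j}=o(x^p)$ as $x\to0$. The Taylor remainder of order $n$ is
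$O(x^n+x^{\gamma n})$ on $\Omega$, which is also $o(x^p)$ for a large $n$.
Hence $\D_y^qH=c_0x^p+o(x^p)$, uniformly in $y\in\Omega_x$. The assertion about
zeros follows from Rolle's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Take $r$ so small that $|\D_x^AG|\ge c_1>0$ on $Q$. For each of the $2^A$
choices of signs $\sigma_0,\dots,\sigma_{A-1}\in\{1,-1\}$, let
\[
E=\{(x,y)\in\Omega:\ \sigma_i\,\D_x^iG(x,y)>0\ \text{ for }0\le i<A\}.
\]

None of the functions $\D_x^iG$, $0\le i<A$, is flat, because
$\D_x^AG(0,0)\ne0$. By Lemma \ref{leading}, for small $r$ they have altogether
fewer than $M$ zeros in each $\Omega_x$, with $M$ independent of $x$ and $r$.
These zeros cut $\Omega_x$ into at most $M$ intervals, on each of which all the
signs are constant. This proves (1). By Fubini's theorem it also shows that the
sets $E$ cover almost all of $\Omega$.

To prove (2), fix $y$, write $g=G(\cdot,y)$, and define
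\[
I_A=\Omega^y,\qquad I_i=\{s\in I_{i+1}:\sigma_ig^{(i)}(s)>0\}\quad(0\le i<A).
\]
The function $g^{(i+1)}$ has no zeros in $I_{i+1}$. So if $I_{i+1}$ is an
interval, then $g^{(i)}$ is monotonic on it, and $I_i$ is an interval too. By
downward induction, $I_0=E^y$ is an interval. It contains $x'$ and $x$, so $g$
keeps one sign on $[x',x]$.

Now let $\tau=(x-x')/(A+1)$. For $s\in[x',x'+\tau]$, the mean value theorem for
finite differences gives
\[
c_1\tau^A\le\biggl|\sum_{j=0}^A(-1)^j\binom Aj g(s+j\tau)\biggr|
\le2^A\sum_{j=0}^A|g(s+j\tau)|.
\]
Integrating in $s$, we obtain
\[
c_1\tau^{A+1}\le2^A\int_{x'}^x|g|=2^A\biggl|\int_{x'}^xg\biggr|,
\]
which is (2).
\end{proof}

\section{Reduction to a sector. The kernel of $TT^*$}

We begin the proof of Theorem \ref{main}. Let $F=\sxy$ and $\Gamma=\Gamma(F)$.
We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $S$ and $\chi$.
If $t=0$, then $F(0,0)\ne0$ and $\delta=1$, so H\"ormander's theorem applies.
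From now on $t>0$, and hence $\delta<1$.

Let $T_E$ denote the operator \eqref{operator} with $\chi$ replaced by
$\chi\mathbf 1_E$. We take $V=(-r,r)^2$, where $r$ is small enough for finitely
many conditions that involve only $S$. Changing the sign of $x$ or $y$ does not
affect $\Gamma$, so it is enough to estimate $T_Q$.

Every vertex of $\Gamma$ is an exponent of $F$. We choose a vertex $(a,b)$ and
a number $\gamma>0$ according to the position of $(t,t)$.

\emph{Edge case:} $(t,t)$ is an interior point of a compact edge. Denote the
endpoints by $(a,b)$ and $(A,B)$, where $a<t<A$ and $B<t<b$, and put
$\gamma=(A-a)/(b-B)$. Then
\begin{equation}\label{line}
a+\gamma b=A+\gamma B=(1+\gamma)t.
\end{equation}

\emph{Vertex case:} $(t,t)$ is a vertex or lies on an infinite edge. Then
$\Gamma$ has a vertex $(a,b)$ with $\max(a,b)=t$. Choose $\gamma>0$ so that
$p+\gamma q$ attains its minimum over $\Gamma$ only at $(a,b)$.

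In both cases $(a,b)$ is the leading exponent of $F$. We split
$T_Q=T_\Omega+T_{Q\setminus\Omega}$. The adjoint of the second term is an
operator of the same form as the first, with $S(x,y)$, $\chi(x,y)$, $\gamma$
replaced by $-S(y,x)$, $\overline{\chi(y,x)}$, $1/\gamma$. This replacement
reflects $\Gamma$ in the diagonal. It preserves $t$, and it takes each of the
two cases, with its choice of $\gamma$, to itself. So we need only consider
$T_\Omega$.

We shall want $b\ge1$. This holds for both terms, except in the vertex case
with $ab=0$, and there we do not split $Q$ at all. Passing to the adjoint if
necessary, we have $(a,b)=(0,t)$, and we simply put $\Omega=Q$. Then
$|\D_y^bF|\gtrsim1$ on $\Omega$ by continuity.

Thus in every case it remains to prove
\begin{equation}\label{goal}
\|T_\Omega\|\lesssim\lambda^{-\delta/2},
\end{equation}
where all sections of $\Omega$ are intervals and, by Lemma \ref{leading} or the
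preceding paragraph,
\begin{equation}\label{lower}
b\ge1,\qquad|\D_y^bF(x,y)|\gtrsim x^a\quad\text{on }\Omega.
\end{equation}

We use two classical facts. The first is van der Corput's lemma
\cite[p.~334]{Stein}.

\begin{Lem}\label{vdc}
Let $\Phi$ and $\Psi$ be smooth on the closure of a bounded interval $J$, with
$\Phi$ real and $|\Phi^{(k)}|\ge\mu>0$ on $J$. Suppose that $k\ge2$, or that
$k=1$ and $\Phi'$ is monotonic on $J$. Then
\[
\biggl|\int_Je^{i\lambda\Phi}\Psi\,dy\biggr|\le
C_k(\lambda\mu)^{-1/k}\biggl(\sup_J|\Psi|+\int_J|\Psi'|\,dy\biggr),
\]
where $C_k$ depends only on $k$.
\end{Lem}

The second is the Schur test \cite[Theorem 5.2]{HS}.

\begin{Lem}\label{schur}
Let $K$ be a measurable kernel on $(0,r)^2$ with $|K(x,x')|=|K(x',x)|$. If a
positive measurable function $w$ satisfies
\[
\int_0^r|K(x,x')|\,w(x')\,dx'\le L\,w(x)\qquad(0<x<r),
\]
then the operator with kernel $K$ has norm at most $L$ on $L^2(0,r)$.
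\end{Lem}

Let $E\subset\Omega$ be an open set each of whose vertical sections is a union
of at most $M\lesssim1$ intervals. We have $\|T_E\|^2=\|T_ET_E^*\|$, and the
kernel of $T_ET_E^*$ is
\[
K(x,x')=\int_{E_x\cap E_{x'}}e^{i\lambda\Phi(y)}\Psi(y)\,dy,
\]
where
\[
\Phi(y)=S(x,y)-S(x',y),\qquad\Psi(y)=\chi(x,y)\overline{\chi(x',y)}.
\]
The domain of integration consists of at most $M^2$ subintervals of $(0,r)$,
and $|\Psi|+|\Psi'|\lesssim1$. Clearly $|K(x,x')|=|K(x',x)|\lesssim1$, so in
estimating $K$ we may assume $x'<x$. The derivatives of the phase are
\begin{equation}\label{phase}
\Phi^{(k+1)}(y)=\int_{x'}^x\D_y^kF(s,y)\,ds,\qquad k\ge0.
\end{equation}

\begin{Lem}\label{first}
For $0<x'<x<r$, the derivative $\Phi^{(b+1)}$ has no zeros in the interval
$\Omega_x\cap\Omega_{x'}$, and
\[
|K(x,x')|\lesssim\bigl(\lambda x^a(x-x')\bigr)^{-\frac1{b+1}}.
\]
\end{Lem}

\begin{proof}
If $y\in\Omega_x\cap\Omega_{x'}$, the segment $[x',x]\times\{y\}$ lies in
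$\Omega$. By \eqref{lower}, $\D_y^bF$ keeps one sign on this segment, and
\eqref{phase} gives
\[
|\Phi^{(b+1)}(y)|\gtrsim\int_{x'}^xs^a\,ds\ge\frac{x^a(x-x')}{a+1}.
\]
Apply Lemma \ref{vdc} with $k=b+1\ge2$ on each interval of $E_x\cap E_{x'}$.
\end{proof}

\section{Estimates in the vertex case}

Here we take $E=\Omega$. Since $b\le t$, we have $\delta\le1/(b+1)$, and so
$\min(1,z^{-1/(b+1)})\le z^{-\delta}$ for all $z>0$. Since $a\le t$, we have
$x^a\ge x^t$ for $0<x<1$. Lemma \ref{first} and the bound $|K|\lesssim1$
therefore give
\[
|K(x,x')|\lesssim\lambda^{-\delta}\max(x,x')^{-t\delta}|x-x'|^{-\delta}.
\]
The right side is homogeneous of degree $-(t+1)\delta=-1$ in $(x,x')$. As in
the classical proof of Hilbert's inequality, we use the weight $w(x)=x^{-1/2}$.
The substitution $x'=xu$ yields
\[
\int_0^r|K(x,x')|\,w(x')\,dx'\lesssim\lambda^{-\delta}w(x)
\int_0^\infty\frac{du}{u^{1/2}\max(1,u)^{1-\delta}\,|1-u|^{\delta}}.
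\]
The last integral is finite: the singularities at $0$ and $1$ are integrable
because $\delta<1$, and the integrand is $O(u^{-3/2})$ at infinity. By Lemma
\ref{schur}, $\|T_\Omega\|^2\lesssim\lambda^{-\delta}$, which is \eqref{goal}.

\section{Estimates in the edge case}

The lower endpoint $(A,B)$ is an exponent of $F$, and $A\ge1$. We may therefore
apply Proposition \ref{cells} to $G=\D_y^BF$. It writes $T_\Omega$ as a sum of
$2^A$ operators $T_E$, and we estimate one of them.

Let $0<x'<x<r$ and $h=x-x'$. Since $x\ge h$, Lemma \ref{first} gives
\begin{equation}\label{near}
|K(x,x')|\lesssim(\lambda h^{a+1})^{-\frac1{b+1}}.
\end{equation}
On the other hand, \eqref{phase} and Proposition \ref{cells}\,(2) show that
$|\Phi^{(B+1)}|\gtrsim h^{A+1}$ on $E_x\cap E_{x'}$. By Lemma \ref{vdc} with
$k=B+1$,
\begin{equation}\label{far}
|K(x,x')|\lesssim(\lambda h^{A+1})^{-\frac1{B+1}}.
\end{equation}
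When $B=0$, this step requires monotonicity of $\Phi'$, which we arrange as
follows. By Lemma \ref{first} and Rolle's theorem, $\Phi''$ has at most $b-1$
zeros in $\Omega_x\cap\Omega_{x'}$. Cutting $E_x\cap E_{x'}$ at these zeros
leaves at most $M^2+b-1$ intervals, and $\Phi'$ is monotonic on each.

Put $\rho=\lambda^{-\delta/(1+\gamma)}$. By \eqref{line},
\[
(a+1)+\gamma(b+1)=(A+1)+\gamma(B+1)=\frac{1+\gamma}{\delta},
\]
so that $\lambda\rho^{a+1}=\rho^{-\gamma(b+1)}$ and
$\lambda\rho^{A+1}=\rho^{-\gamma(B+1)}$. In terms of $u=|x-x'|/\rho$, the
bounds \eqref{near} and \eqref{far} become
\[
|K(x,x')|\lesssim\rho^\gamma\min\Bigl\{u^{-\frac{a+1}{b+1}},\
u^{-\frac{A+1}{B+1}}\Bigr\}.
\]
Since $a<b$ and $A>B$, it follows that for every $x$
\[
\int_0^r|K(x,x')|\,dx'\lesssim\rho^{1+\gamma}
\biggl(\int_0^1u^{-\frac{a+1}{b+1}}\,du+
\int_1^\infty u^{-\frac{A+1}{B+1}}\,du\biggr)
\lesssim\rho^{1+\gamma}=\lambda^{-\delta}.
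\]
Lemma \ref{schur} with $w=1$ gives $\|T_E\|^2\lesssim\lambda^{-\delta}$. Adding
the $2^A$ cells, we obtain \eqref{goal}, and Theorem \ref{main} follows. \qed

\end{document}
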